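\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=cyan,linkcolor=purple]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathbb{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\tto}{\Rightarrow}
\newcommand{\ox}{\otimes}
\newcommand{\aop}{{\rtimes}}
\newcommand{\oop}{{\ltimes}}
\newcommand{\ext}{{\dagger}}
\newcommand{\tr}[1]{\overline{#1}}
\newcommand{\RMnd}{\mathbf{RMnd}}
\newcommand{\RAdj}{\mathbf{RAdj}}
\newcommand{\Alg}{\mathbf{Alg}}

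\title{Resolutions of relative monads by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Relative monad, relative adjunction, virtual equipment, algebra object, opalgebra object, duality}
\subjclass[2020]{18D70, 18C15, 18C20, 18A40, 18N10}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Arkor and McDermott that, in a virtual equipment, algebra objects and opalgebra objects provide partial adjoints to the passage from relative adjunctions to relative monads, and hence provide terminal and initial resolutions. The two halves of the theorem were originally proved separately, since virtual equipments have no duality exchanging them. We replace the root of a relative monad by a composable pair of 1-cells, which makes the theory self-dual. Both halves then follow from a single argument, whose main step is the calculation of one mate. No hypothesis is placed on the equipment or on the root.
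\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Among the adjunctions that induce a given monad, the Eilenberg--Moore adjunction is terminal and the Kleisli adjunction is initial. In a 2-category, only one of these statements requires proof, because reversing the 1-cells turns each into the other~\cite{Str72}.

Both statements remain true for monads relative to a functor $j \colon A \to E$~\cite{ACU15}. Arkor and McDermott~\cite{AM24} strengthened them, and extended them to an arbitrary virtual equipment, in the following theorem, which is the culmination of their general theory. (The definitions are recalled in Section~\ref{sec:equipment}.)

\begin{theorem}[{\cite[Theorems~6.39 \& 6.49]{AM24}}]
\label{main}
Let $j \colon A \to E$ be a tight-cell in a virtual equipment. Every $j$-adjunction induces a $j$-monad, and this assignment extends to functors
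\[ \Phi_L \colon \RAdj_L(j) \to \RMnd(j)\op \qquad\qquad \Phi_R \colon \RAdj_R(j) \to \RMnd(j) \]
on the categories of $j$-adjunctions with left-morphisms and with right-morphisms.
\begin{enumerate}
\item $\Phi_L$ has a partial right-adjoint section, defined at every $j$-monad that has an algebra object. A left-morphism into a value of the section is strict exactly when its transpose is an identity.
\item $\Phi_R$ has a partial left-adjoint section, defined at every $j$-monad that has an opalgebra object. A right-morphism out of a value of the section is strict exactly when its transpose is an identity.
\end{enumerate}
\end{theorem}

In \cite{AM24}, each half has its own proof. For each, a resolution is constructed by means of three chains of string-diagram equalities, after which two functions between hom-sets are shown to be mutually inverse. The repetition arises because the only duality of virtual equipments exchanges monads with comonads, rather than algebras with opalgebras~\cite[\S7]{AM24}.

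Our proof rests on the observation that the asymmetry lies in the shape of the root. Writing $j^*$ for the conjoint of $j$, a $j$-monad has a unit $1 \tto j^* t$ and a multiplication $t j^* t \tto t$. This is the case $(p, q) = (1, j^*)$ of the symmetric notion
\[ \eta \colon 1 \tto q\,t\,p \qquad\qquad \mu \colon t\,p\,q\,t \tto t \]
which costs nothing more to calculate with. The argument is shortened in three respects.
\begin{itemize}
\item Opalgebra objects need no separate treatment: reversing 1-cells exchanges $p$ with $q$, and so exchanges the two halves of the theorem (Theorem~\ref{opalgebra-theorem}).
\item One lemma (Lemma~\ref{key}) supplies both the functoriality of $\Phi_L$ and $\Phi_R$ and the bijections defining their adjoints.
\item The unit laws take the same form as the triangle identities, so that the resolution is read off from the axioms (Lemma~\ref{resolution}).
\end{itemize}
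The one additional ingredient is a short lemma that lets us calculate in an ordinary 2-category (Lemma~\ref{chains}). We use no result of \cite{AM24}, and assume only elementary 2-category theory and the basic properties of companions and conjoints stated in Section~\ref{sec:chains}.

\subsection{Outline of the paper}

Section~\ref{sec:chains} associates a 2-category to each virtual equipment. Section~\ref{sec:monads} introduces the symmetric definitions and proves the key lemma. The universal property of algebra objects is established in Section~\ref{sec:algebras} and dualised in Section~\ref{sec:opalgebras}. Section~\ref{sec:equipment} checks that our definitions specialise to those of \cite{AM24}, which completes the proof of Theorem~\ref{main} and of its four corollaries there.

\subsection{Deferrals}

We treat only Theorem~\ref{main} and those corollaries. For the representation theorems for relative monads, and for the existence of algebra objects and opalgebra objects in enriched category theory, the reader is referred to \cite[\S4 \& \S8]{AM24}.

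\subsection{Related work}

For ordinary monads, Theorem~\ref{main} is due to Maranda~\cite{Mar66}. The use of duality, and the pattern of the proof of Lemma~\ref{resolution}, come from Street~\cite{Str72}; the same pattern underlies \cite[Lemmas~6.35 \& 6.47]{AM24}. Lemma~\ref{key} adapts the classical correspondence between actions on a right adjoint and morphisms into its monad~\cite{Dub70,Str72}. Fairbanks~\cite{Fai26} gives a recent account of the non-relative theory.

The product $x j^* y$ was studied by Lack and Street~\cite[\S7]{LSt14}. The transposed presentations of Section~\ref{sec:equipment}, which we verify directly, are those of \cite[Theorems~4.16, 6.15 \& 6.22, Lemma~5.5]{AM24}. The possibility of replacing $j^*$ by an arbitrary loose-cell, which corresponds to $p = 1$, is raised in \cite[Remark~4.24]{AM24}, where it is related to proposals of Levy and of Spivey. What we add is the second 1-cell $p$ and the resulting duality, for which we know of no precedent.

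Other work on resolutions of relative monads also keeps the two sides apart. Lobbia~\cite{Lob23} studies both constructions for a different notion of relative monad in a 2-category. Arkor and McDermott~\cite{AM25} obtain opalgebra objects and algebra objects from a colimit and a limit respectively, under exactness and density assumptions. Arkor, Saville, and Slattery~\cite{ASS25} establish initiality and terminality for relative pseudomonads.

\section{Virtual equipments}
\label{sec:chains}

In a 2-category, we write horizontal composition by juxtaposition, so that $xy$ is $x$ after $y$, and vertical composition by $\circ$. Juxtaposition binds most tightly. We shall work in the following setting (cf.~\cite{Woo82,LSh12}).

\begin{definition}
A \emph{2-category with tight-cells} comprises
\begin{enumerate}
\item a 2-category $\K$;
\item a category with the same objects, whose morphisms are called \emph{tight-cells};
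\item an identity-on-objects pseudofunctor from this category to $\K$.
\end{enumerate}
Its \emph{dual} $\K\op$ is obtained by reversing the 1-cells and the tight-cells.
\end{definition}

We denote a tight-cell and its image in $\K$ by the same symbol, and suppress the coherence isomorphisms as usual. Equations between tight-cells are to be read in the category of tight-cells.

Recall that a \emph{virtual equipment} $\X$ is a virtual double category with loose-identities and restrictions~\cite[Definition~7.6]{CS10}. A \emph{globular} 2-cell $w \tto m$ has a chain $w$ of loose-cells as its domain, a loose-cell $m$ as its codomain, and identity tight-cells at its sides. It is \emph{opcartesian} when, for all compatible chains $v$ and $v'$, every 2-cell with domain $v w v'$ factors uniquely through it as a 2-cell with domain $v m v'$. We work in a universe in which $\X$ is small. The following combines the usual path construction~\cite{Her00,DPP06} with localisation~\cite{GZ67}.

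\begin{lemma}
\label{chains}
There is a 2-category $\K_\X$, whose objects are those of $\X$ and whose 1-cells are chains of loose-cells, with the following properties. For each chain $w$ and loose-cell $m$, the 2-cells $w \tto m$ of $\K_\X$ are in bijection with the globular 2-cells $w \tto m$ of $\X$, compatibly with identities and composition; and opcartesian 2-cells are invertible in $\K_\X$.
\end{lemma}

\begin{proof}
Let $\F$ be the 2-category of chains in which a 2-cell $w \tto m_1 \cdots m_n$ is a list of globular 2-cells $w_i \tto m_i$ with $w = w_1 \cdots w_n$. Horizontal composition is concatenation, and vertical composition is that of $\X$. Form $L \colon \F \to \K_\X$ by inverting, in each hom-category, the lists of opcartesian 2-cells. Whiskering preserves such lists, and so descends to $\K_\X$. The interchange law passes from the generators to their inverses and composites.

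By the definition of opcartesian, applied to one entry at a time, the presheaf $\F({-}, m)$ inverts these lists. It therefore descends to a presheaf $G$ on the relevant hom-category of $\K_\X$, and $L$ defines a natural transformation $G \tto \K_\X({-}, m)$. This has inverse $\theta \mapsto G(\theta)(1_m)$, since $G(L\phi)(1_m) = \phi$ by definition and $L(G(\theta)(1_m)) = \theta$ by naturality.
\end{proof}

We need the following standard facts~\cite[\S7, in particular Theorem~7.16 \& Corollary~7.22]{CS10}. Each tight-cell $x \colon X \to Y$ has a companion $Y(1, x)$ and a conjoint $x^* := Y(x, 1)$, which satisfy the zig-zag laws. Their formation is pseudofunctorial in $x$, and 2-cells between tight-cells correspond to 2-cells between their companions. The restriction $Y(x, y)$ is the composite of $Y(x, 1)$ and $Y(1, y)$.

Thus companions make $\K_\X$ a 2-category with tight-cells, in which we may identify $Y(x, y)$ with $x^* y$. Each tight-cell has an adjunction $x \dashv x^*$, with unit $\iota_x$ and counit $\kappa_x$, and the adjunction for a composite is the composite adjunction.

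\section{Relative monads and relative adjunctions}
\label{sec:monads}

Until Section~\ref{sec:equipment}, we work in an arbitrary 2-category with tight-cells $\K$.

\begin{definition}
A \emph{two-sided root} is a pair of 1-cells $E \xrightarrow{q} B \xrightarrow{p} A$ such that $p$ has a right adjoint and $q$ has a left adjoint. For $x$ with domain $A$ and $y$ with codomain $E$, we write
\[ x \ox y := x\,p\,q\,y \]
and similarly for 2-cells.
\end{definition}

\begin{example}
\label{root-j}
Each tight-cell $j \colon A \to E$ of $\X$ gives a two-sided root $(p, q) = (1_A, j^*)$ in $\K_\X$.
\end{example}

We fix a two-sided root, to which the following notions are relative.

\begin{definition}
\label{monad}
Consider a triple $T = (t, \eta, \mu)$ of a tight-cell $t \colon A \to E$ and 2-cells $\eta \colon 1_B \tto qtp$ and $\mu \colon t \ox t \tto t$. A \emph{$T$-algebra} is a tight-cell $e \colon D \to E$ with a 2-cell $\alpha \colon t \ox e \tto e$ such that
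\begin{equation}
\tag{A}\label{A}
q\alpha \circ \eta q e = 1_{qe} \qquad\qquad \alpha \circ (\mu \ox e) = \alpha \circ (t \ox \alpha)
\end{equation}
A \emph{$T$-opalgebra} is a tight-cell $a \colon A \to D$ with a 2-cell $\beta \colon a \ox t \tto a$ such that
\begin{equation}
\tag{O}\label{O}
\beta p \circ a p \eta = 1_{ap} \qquad\qquad \beta \circ (\beta \ox t) = \beta \circ (a \ox \mu)
\end{equation}
We call $T$ a \emph{relative monad} when $(t, \mu)$ is both a $T$-algebra and a $T$-opalgebra.

Given relative monads $S = (s, \eta_S, \mu_S)$ and $T$, a 2-cell $\tau \colon s \tto t$ is \emph{unital} when $q \tau p \circ \eta_S = \eta$. It is a \emph{morphism} $S \to T$ when furthermore $\tau \circ \mu_S = \mu \circ (\tau \ox \tau)$. This defines a category $\RMnd$.
\end{definition}

If $(e, \alpha)$ is a $T$-algebra, then so is $(ex, \alpha x)$ for each tight-cell $x$ into its domain. Likewise, opalgebras may be postcomposed with tight-cells.

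\begin{definition}
\label{adjunction}
A \emph{relative adjunction} $R = (\ell, r, \eta, \varepsilon)$ comprises
\begin{enumerate}
\item tight-cells $\ell \colon A \to C$ and $r \colon C \to E$;
\item an adjunction $\ell p \dashv q r$ in $\K$, with unit $\eta \colon 1_B \tto q r \ell p$ and counit $\varepsilon \colon \ell \ox r \tto 1_C$.
\end{enumerate}
We write $\Phi R := (r\ell, \eta, r \varepsilon \ell)$, and call $R$ a \emph{resolution} of $\Phi R$.
\end{definition}

The pair $(r, r\varepsilon)$ is a $\Phi R$-algebra, and $(\ell, \varepsilon\ell)$ is a $\Phi R$-opalgebra. Indeed, their unit laws are the triangle identities
\begin{equation}
\label{triangles}
q r \varepsilon \circ \eta q r = 1_{qr} \qquad\qquad \varepsilon \ell p \circ \ell p \eta = 1_{\ell p}
\end{equation}
and their associativity laws are whiskerings of the interchange law $\varepsilon \circ (\varepsilon\ell \ox r) = \varepsilon \circ (\ell \ox r\varepsilon)$. Precomposing the algebra with $\ell$, and postcomposing the opalgebra with $r$, shows that $\Phi R$ is a relative monad.

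\begin{definition}
\label{morphisms}
Let $R$ and $R'$ be relative adjunctions, and let $c \colon C \to C'$ be a tight-cell.
\begin{enumerate}
\item A pair $(c, \lambda)$ is a \emph{left-morphism} $R \to R'$ when $r = r'c$ and $\lambda \colon \ell' \tto c\ell$ is a 2-cell for which $r'\lambda \colon r'\ell' \tto r\ell$ is unital.
\item A pair $(c, \rho)$ is a \emph{right-morphism} $R \to R'$ when $c\ell = \ell'$ and $\rho \colon r \tto r'c$ is a 2-cell for which $\rho\ell \colon r\ell \tto r'\ell'$ is unital.
\end{enumerate}
Either is \emph{strict} when its 2-cell is an identity. With composites $(c'c,\, c'\lambda \circ \lambda')$ and $(c'c,\, \rho' c \circ \rho)$, these form categories $\RAdj_L$ and $\RAdj_R$.
\end{definition}

The following lemma is the main step of the proof.

\begin{lemma}
\label{key}
Let $S$ be a relative monad, let $R$ be a relative adjunction, and let $\tau \colon s \tto r\ell$ be unital. For any 2-cell $\alpha \colon s \ox r \tto r$, the following are equivalent.
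\begin{enumerate}
\item[(a)] $\tau \circ \mu_S = \alpha\ell \circ (s \ox \tau)$.
\item[(b)] $\tau$ is a morphism $S \to \Phi R$, and $\alpha = r\varepsilon \circ (\tau \ox r)$.
\end{enumerate}
When they hold, $(r, \alpha)$ is an $S$-algebra.
\end{lemma}

\begin{proof}
Suppose (a). Whisker it with $p$ and precompose with $s p \eta_S$. Using the unit law in \eqref{O} for $(s, \mu_S)$ on the left, and unitality of $\tau$ on the right, we obtain
\[ \tau p = \alpha \ell p \circ s p \eta \]
Thus $\tau p \colon sp \tto r(\ell p)$ is the mate of $\alpha \colon (sp)(qr) \tto r$ under $\ell p \dashv qr$, whence $\alpha = r\varepsilon \circ (\tau \ox r)$. For this value of $\alpha$, equation (a) reads $\tau \circ \mu_S = r\varepsilon\ell \circ (\tau \ox \tau)$, which says that $\tau$ is a morphism. This proves the equivalence.

Finally, (b) exhibits $(r, \alpha)$ as the restriction of the algebra $(r, r\varepsilon)$ along $\tau$. Explicitly, we have $q\alpha \circ \eta_S q r = q r \varepsilon \circ \eta q r = 1$, and the associativity law is that of $(r, r\varepsilon)$ precomposed with $\tau \ox \tau \ox r$.
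\end{proof}

\begin{corollary}
\label{functor}
The assignments $R \mapsto \Phi R$ and $(c, \lambda) \mapsto r'\lambda$ define a functor $\Phi_L \colon \RAdj_L \to \RMnd\op$.
\end{corollary}

\begin{proof}
Let $(c, \lambda) \colon R \to R'$ be a left-morphism. By interchange, $\lambda \circ \varepsilon'\ell' = \varepsilon' c \ell \circ (\ell' \ox r'\lambda)$. Whiskered with $r'$, this is (a) for $S = \Phi R'$, $\tau = r'\lambda$, and $\alpha = r'\varepsilon' c$. Hence $r'\lambda$ is a morphism $\Phi R' \to \Phi R$. Identities are preserved, and so are composites, since $r''(c'\lambda \circ \lambda') = r'\lambda \circ r''\lambda'$.
\end{proof}

\section{Algebra objects}
\label{sec:algebras}

\begin{definition}[{cf.~\cite[Definitions~6.29 \& 6.33]{AM24}}]
\label{algebra-object}
Let $S$ be a relative monad, and let $w$ be a 1-cell. A \emph{$w$-graded morphism} of $S$-algebras $(e, \alpha) \to (e', \alpha')$ is a 2-cell $\phi \colon ew \tto e'$ such that
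\[ \phi \circ \alpha w = \alpha' \circ (s \ox \phi) \]
An $S$-algebra $(u \colon \Alg(S) \to E, \alpha_S)$ is an \emph{algebra object} when
\begin{enumerate}
\item $x \mapsto (ux, \alpha_S x)$ is a bijection from tight-cells into $\Alg(S)$ to $S$-algebras;
\item for all tight-cells $x \colon D \to \Alg(S)$ and $y \colon D' \to \Alg(S)$ and 1-cells $w \colon D' \to D$, the function $\theta \mapsto u\theta$ is a bijection from 2-cells $xw \tto y$ to $w$-graded morphisms $(ux, \alpha_S x) \to (uy, \alpha_S y)$.
\end{enumerate}
\end{definition}

Note that $u\theta$ is always a graded morphism, by interchange. For the rest of this section, $S$ is a relative monad with an algebra object $(u, \alpha_S)$.

\begin{lemma}
\label{resolution}
There is a resolution $R_S = (f, u, \eta_S, \varepsilon_S)$ of $S$ with $u\varepsilon_S = \alpha_S$.
\end{lemma}

\begin{proof}
Let $f$ be the tight-cell with $(uf, \alpha_S f) = (s, \mu_S)$. The associativity law for $(u, \alpha_S)$ says that $\alpha_S$ is a $pqu$-graded morphism $(s, \mu_S) \to (u, \alpha_S)$. Hence $\alpha_S = u\varepsilon_S$ for some $\varepsilon_S \colon f \ox u \tto 1$, and then $u \varepsilon_S f = \mu_S$.

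The first identity in \eqref{triangles} is now the unit law of the algebra $(u, \alpha_S)$. The second, whiskered with $u$, is the unit law of the opalgebra $(s, \mu_S)$. This suffices: if $p \dashv p'$, then 2-cells $fp \tto fp$ correspond to 2-cells $f p p' \tto f$, compatibly with whiskering by $u$, and whiskering by $u$ is injective on the latter.
\end{proof}

\begin{theorem}
\label{algebra-theorem}
For every relative adjunction $R$, the functor $\Phi_L$ gives a bijection
\[ \RAdj_L(R, R_S) \cong \RMnd(S, \Phi R) \]
under which a left-morphism is strict exactly when its image is an identity. Consequently, $S \mapsto R_S$ extends to a partial right-adjoint section of $\Phi_L$.
\end{theorem}

\begin{proof}
Consider pairs of a tight-cell $c$ with $uc = r$ and a 2-cell $\lambda \colon f \tto c\ell$. By Definition~\ref{algebra-object} with $w = 1_A$, the assignment $(c, \lambda) \mapsto (\alpha_S c, u\lambda)$ is a bijection from these to the pairs $(\alpha, \tau)$ in which $(r, \alpha)$ is an $S$-algebra and $\tau \colon s \tto r\ell$ satisfies equation (a) of Lemma~\ref{key}. The left-morphisms correspond to the pairs in which $\tau$ is unital. By Lemma~\ref{key}, these are precisely the pairs $(r\varepsilon \circ (\tau \ox r), \tau)$ in which $\tau$ is a morphism $S \to \Phi R$. This is the required bijection.

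If $\lambda$ is an identity, then so is $\tau = u\lambda$, and $S = \Phi R$ because $\tau$ is a morphism. Conversely, suppose that $S = \Phi R$ and $\tau = 1$. Then $\alpha_S c = r\varepsilon$, so that $(uc\ell, \alpha_S c\ell) = (s, \mu_S)$. Hence $c\ell = f$, and $u\lambda = 1$ gives $\lambda = 1$.

Finally, send each morphism $\sigma \colon S \to S'$ of relative monads with algebra objects to the unique left-morphism $R_{S'} \to R_S$ whose image is $\sigma$. This is functorial by uniqueness, and is a section of $\Phi_L$. The bijections are natural because $\Phi_L$ is a functor.
\end{proof}

A \emph{morphism of resolutions} of $S$ is a tight-cell $c$ such that $c\ell = \ell'$ and $r = r'c$.

\begin{corollary}
\label{terminal}
$R_S$ is the terminal resolution of $S$.
\end{corollary}

\begin{proof}
All resolutions of $S$ have the same unit, so their morphisms are exactly the strict left-morphisms between them. By Theorem~\ref{algebra-theorem}, there is just one of these from a given resolution to $R_S$, namely the preimage of $1_S$.
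\end{proof}

\begin{corollary}
\label{slices}
Suppose that whiskering with $p$ is bijective on 2-cells between tight-cells with domain $A$. Then $S \mapsto u$ defines a fully faithful partial functor from $\RMnd\op$ to the slice of the category of tight-cells over $E$.
\end{corollary}

\begin{proof}
Let $R$ and $R'$ be relative adjunctions, and suppose that $r = r'c$. Since $\ell'p \dashv qr'$, exactly one 2-cell $\theta \colon \ell' p \tto c\ell p$ satisfies $qr'\theta \circ \eta' = \eta$. By hypothesis, $\theta = \lambda p$ for a unique $\lambda$. Hence $c$ underlies a unique left-morphism, and the claim follows from Theorem~\ref{algebra-theorem}.
\end{proof}

\section{Opalgebra objects}
\label{sec:opalgebras}

\begin{definition}[{cf.~\cite[Definitions~6.43 \& 6.45]{AM24}}]
\label{opalgebra-object}
A \emph{$w$-graded morphism} of $S$-opalgebras $(a, \beta) \to (a', \beta')$ is a 2-cell $\phi \colon wa \tto a'$ such that $\phi \circ w\beta = \beta' \circ (\phi \ox s)$. An $S$-opalgebra $(k, \beta_S)$ is an \emph{opalgebra object} when
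\begin{enumerate}
\item $x \mapsto (xk, x\beta_S)$ is a bijection from tight-cells out of the codomain of $k$ to $S$-opalgebras;
\item for all such tight-cells $x$ and $y$ and compatible 1-cells $w$, the function $\theta \mapsto \theta k$ is a bijection from 2-cells $wx \tto y$ to $w$-graded morphisms $(xk, x\beta_S) \to (yk, y\beta_S)$.
\end{enumerate}
\end{definition}

An adjunction $x \dashv y$ in $\K$ is an adjunction $y \dashv x$ in $\K\op$, with the same unit and counit. Hence, if $(p, q)$ is a two-sided root in $\K$, then $(q, p)$ is one in $\K\op$, with the roles of $A$ and $E$ exchanged. Reading each horizontal composite backwards gives the following correspondence.

\begin{center}
\medskip
\begin{tabular}{c|c}
For $(q, p)$ in $\K\op$ & For $(p, q)$ in $\K$ \\
\hline
relative monad, morphism $S \to T$ & relative monad, morphism $S \to T$ \\
algebra, graded morphism & opalgebra, graded morphism \\
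algebra object & opalgebra object \\
relative adjunction $(r, \ell, \eta, \varepsilon)$ & relative adjunction $(\ell, r, \eta, \varepsilon)$ \\
(strict) left-morphism $R' \to R$ & (strict) right-morphism $R \to R'$
\end{tabular}
\medskip
\end{center}

The relative monad $\Phi R$ is the same on both sides. Thus, by Corollary~\ref{functor} in $\K\op$, the assignments $R \mapsto \Phi R$ and $(c, \rho) \mapsto \rho\ell$ define a functor $\Phi_R \colon \RAdj_R \to \RMnd$.

\begin{theorem}
\label{opalgebra-theorem}
Every relative monad $S$ with an opalgebra object $(k, \beta_S)$ has a resolution $R^S$ with left adjoint $k$ such that, for every relative adjunction $R$, the functor $\Phi_R$ gives a bijection
\[ \RAdj_R(R^S, R) \cong \RMnd(S, \Phi R) \]
under which a right-morphism is strict exactly when its image is an identity. Consequently, $S \mapsto R^S$ extends to a partial left-adjoint section of $\Phi_R$, and $R^S$ is the initial resolution of $S$.

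If whiskering with $q$ is bijective on 2-cells between tight-cells with codomain $E$, then $S \mapsto k$ defines a fully faithful partial functor from $\RMnd$ to the coslice of the category of tight-cells under $A$.
\end{theorem}

\begin{proof}
Apply the results of Section~\ref{sec:algebras} to $(q, p)$ in $\K\op$.
\end{proof}

\begin{remark}
This is consistent with the discussion of duality in \cite[\S7]{AM24}. The dual of the root $(1_A, j^*)$ is $(j^*, 1_A)$, which is not in general of the form in Example~\ref{root-j}. This is why both $p$ and $q$ are needed.
\end{remark}

\section{Relative monads in a virtual equipment}
\label{sec:equipment}

Let $j \colon A \to E$ be a tight-cell in a virtual equipment $\X$. It remains to compare the definitions of \cite{AM24} with ours for the root $(1_A, j^*)$. By Lemma~\ref{chains}, we may write the former in $\K_\X$, where restriction is whiskering by companions and conjoints. For a 2-cell $\chi \colon x' \tto x$ between tight-cells, denote its mate by $\chi^* \colon x^* \tto x'^*$. For $d \colon w \tto x^* y$ and $d' \colon w' \tto y^* z$, write
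\[ d \cdot d' := x^* \kappa_y z \circ d d' \colon w w' \tto x^* z \]

\begin{definition}[{\cite[Definitions~4.1, 6.1 \& 6.4]{AM24}}]
\label{j-monad}
Consider a tight-cell $t \colon A \to E$ with 2-cells $\ext \colon j^* t \tto t^* t$ and $\nu \colon j \tto t$, and put $\eta := j^*\nu \circ \iota_j$.
\begin{enumerate}
\item An \emph{algebra} is a tight-cell $e$ with a 2-cell $\aop \colon j^* e \tto t^* e$ such that
\[ \nu^* e \circ \aop = 1 \qquad\qquad \ext \cdot \aop = \aop \circ (1_{j^* t} \cdot \aop) \]
\item An \emph{opalgebra} is a tight-cell $a$ with a 2-cell $\oop \colon j^* t \tto a^* a$ such that
\[ \oop \circ \eta = \iota_a \qquad\qquad \oop \cdot \oop = \oop \circ (1_{j^* t} \cdot \ext) \]
\item The triple $(t, \ext, \nu)$ is a \emph{$j$-monad} when $(t, \ext)$ is both an algebra and an opalgebra. A \emph{morphism} of $j$-monads is a 2-cell $\tau \colon t \tto t'$ such that
\[ \tau \circ \nu = \nu' \qquad\qquad t^*\tau \circ \ext = \tau^* t' \circ \ext' \circ j^*\tau \]
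\end{enumerate}
\end{definition}

\begin{definition}[{\cite[Definitions~5.1, 5.14 \& 5.18]{AM24}}]
\label{j-adjunction}
A \emph{$j$-adjunction} comprises tight-cells $\ell \colon A \to C$ and $r \colon C \to E$ with an isomorphism $\sharp \colon \ell^* \tto j^* r$, whose inverse is denoted by $\flat$. \emph{Left-morphisms} and \emph{right-morphisms} are as in Definition~\ref{morphisms}, with unitality replaced respectively by
\begin{equation}
\label{compatibility}
\sharp = \sharp' c \circ \lambda^* c \circ \ell^* \iota_c \qquad\qquad j^*\rho \circ \sharp = \sharp' c \circ \ell^* \iota_c
\end{equation}
\end{definition}

These define the categories in Theorem~\ref{main}. The functors there send a $j$-adjunction to $t = r\ell$ equipped with $\eta = \sharp\ell \circ \iota_\ell$ and $\ext = \ell^* \iota_r \ell \circ \flat\ell$, and send morphisms to $r'\lambda$ and $\rho\ell$ respectively.

Denote by $\tr d := \kappa_x y \circ x d \colon xw \tto y$ the transpose of a 2-cell $d \colon w \tto x^* y$, so that $d = x^* \tr d \circ \iota_x w$. In \cite{AM24}, graded morphisms are defined by the equations of Definitions~\ref{algebra-object} and~\ref{opalgebra-object}, applied to the transposes $\tr\aop$ and $\tr\oop$, with $w$ ranging over chains. Algebra objects and opalgebra objects are then defined by the same two universal properties, where a tight-cell $x$ acts by
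\begin{equation}
\label{action}
(e, \aop) \mapsto (ex, \aop x) \qquad\qquad (a, \oop) \mapsto (xa,\, a^* \iota_x a \circ \oop)
\end{equation}

\begin{proposition}
\label{comparison}
Transposition identifies the notions above with those of Sections~\ref{sec:monads}--\ref{sec:opalgebras} for the two-sided root $(1_A, j^*)$ in $\K_\X$.
\end{proposition}

\begin{proof}
Interchange and the triangle identities give the usual rules for transposes:
\begin{gather}
\label{rules-1}
\tr{\chi^*\psi \circ d \circ \phi} = \psi \circ \tr d \circ \chi\phi \qquad\qquad \tr{d \cdot d'} = \tr{d'} \circ \tr d w' \qquad\qquad 1_{x^* y} \cdot d' = x^* \tr{d'} \\
\label{rules-2}
\tr{dz} = \tr d z \qquad\qquad \tr{x^* \iota_z y \circ d} = z \tr d
\end{gather}

\emph{Monads, algebras, and opalgebras.} Put $\mu := \tr\ext$, $\alpha := \tr\aop$, and $\beta := \tr\oop$, and note that $\nu = \tr\eta$. These assignments are bijective on the underlying data. By \eqref{rules-1}, the transpose of $\nu^* e \circ \aop$ is $\alpha \circ \nu j^* e$, so that $\nu^* e \circ \aop = j^*\alpha \circ \eta j^* e$. Hence the first equation of Definition~\ref{j-monad} is the unit law in \eqref{A}. The next three transpose, by \eqref{rules-1}, to
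\[ \alpha \circ \mu j^* e = \alpha \circ t j^* \alpha \qquad\qquad \beta \circ a\eta = 1_a \qquad\qquad \beta \circ \beta j^* t = \beta \circ a j^* \mu \]
which are the remaining laws in \eqref{A} and \eqref{O}. The two equations for a morphism transpose to $j^*\tau \circ \eta = \eta'$ and $\tau \circ \mu = \mu' \circ \tau j^* \tau$, as in Definition~\ref{monad}. By \eqref{rules-2}, the actions \eqref{action} become $\alpha \mapsto \alpha x$ and $\beta \mapsto x\beta$. Thus algebra objects and opalgebra objects also agree.

\emph{Adjunctions.} By uniqueness of adjoints, isomorphisms $\sharp \colon \ell^* \tto j^* r$ are in bijection with adjunctions $\ell \dashv j^* r$, via $\eta = \sharp\ell \circ \iota_\ell$ and $\varepsilon = \kappa_\ell \circ \ell\flat$. By \eqref{rules-2}, the induced $\ext$ has transpose $r\varepsilon\ell$, so the induced monads agree. Finally, apply to \eqref{compatibility} the bijection $\theta \mapsto \theta\ell \circ \iota_\ell$ from 2-cells $\ell^* \tto w$ to 2-cells $1_A \tto w\ell$. Since $\ell^* \iota_c \ell \circ \iota_\ell = \iota_{c\ell}$ and $\lambda^* c\ell \circ \iota_{c\ell} = \ell'^* \lambda \circ \iota_{\ell'}$, the two equations become
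\[ \eta = j^* r' \lambda \circ \eta' \qquad\qquad j^* \rho \ell \circ \eta = \eta' \]
which say that $r'\lambda$ and $\rho\ell$ are unital.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{comparison}, the functors are those of Corollary~\ref{functor} and its dual, and the two statements are Theorems~\ref{algebra-theorem} and~\ref{opalgebra-theorem} for $(1_A, j^*)$ in $\K_\X$.
\end{proof}

The tight-cell $j$ is \emph{dense} in the sense of \cite{AM24} when the identity exhibits $1_E$ as the right lift of $j^*$ through $j^*$: that is, when whiskering with $j^*$ is a bijection from 2-cells $w \tto 1_E$ to 2-cells $j^* w \tto j^*$, for every chain $w$ from $E$ to $E$.

\begin{corollary}[{\cite[Corollaries~6.40, 6.41, 6.50 \& 6.51]{AM24}}]
An algebra object for a $j$-monad forms its terminal resolution, and an opalgebra object forms its initial resolution. The partial functor $S \mapsto u$ from $\RMnd(j)\op$ to tight-cells over $E$ is fully faithful. If $j$ is dense, then so is the partial functor $S \mapsto k$ from $\RMnd(j)$ to tight-cells under $A$.
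\end{corollary}

\begin{proof}
We apply Corollaries~\ref{terminal} and~\ref{slices} and Theorem~\ref{opalgebra-theorem}. The hypothesis on $p = 1_A$ is trivial. If $j$ is dense, then taking $w = x y^*$ and transposing along $y \dashv y^*$ shows that whiskering with $q = j^*$ is a bijection from 2-cells $x \tto y$ to 2-cells $j^* x \tto j^* y$, as required.
\end{proof}

\begin{thebibliography}{ACU15}

\bibitem[ACU15]{ACU15}
T.~Altenkirch, J.~Chapman, and T.~Uustalu.
Monads need not be endofunctors.
\emph{Logical Methods in Computer Science} 11.1 (2015).

\bibitem[AM24]{AM24}
N.~Arkor and D.~McDermott.
The formal theory of relative monads.
\emph{Journal of Pure and Applied Algebra} 228.9 (2024), 107676. arXiv:2302.14014.

\bibitem[AM25]{AM25}
N.~Arkor and D.~McDermott.
The nerve theorem for relative monads.
\emph{Theory and Applications of Categories} 43.13 (2025), 403--454. arXiv:2404.01281.

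\bibitem[ASS25]{ASS25}
N.~Arkor, P.~Saville, and A.~Slattery.
Bicategories of algebras for relative pseudomonads. 2025. arXiv:2501.12510.

\bibitem[CS10]{CS10}
G.~S.~H. Cruttwell and M.~A. Shulman.
A unified framework for generalized multicategories.
\emph{Theory and Applications of Categories} 24.21 (2010), 580--655.

\bibitem[DPP06]{DPP06}
R.~Dawson, R.~Par\'e, and D.~Pronk.
Paths in double categories.
\emph{Theory and Applications of Categories} 16 (2006), 460--521.

\bibitem[Dub70]{Dub70}
E.~J. Dubuc.
\emph{Kan Extensions in Enriched Category Theory}.
Lecture Notes in Mathematics 145. Springer, 1970.

\bibitem[Fai26]{Fai26}
A.~D. Fairbanks.
Monads in 2-categories. 2026. arXiv:2605.03102.

\bibitem[GZ67]{GZ67}
P.~Gabriel and M.~Zisman.
\emph{Calculus of Fractions and Homotopy Theory}. Springer, 1967.

\bibitem[Her00]{Her00}
C.~Hermida.
Representable multicategories.
\emph{Advances in Mathematics} 151 (2000), 164--225.

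\bibitem[LSh12]{LSh12}
S.~Lack and M.~Shulman.
Enhanced 2-categories and limits for lax morphisms.
\emph{Advances in Mathematics} 229 (2012), 294--356.

\bibitem[LSt14]{LSt14}
S.~Lack and R.~Street.
On monads and warpings.
\emph{Cahiers de Topologie et G\'eom\'etrie Diff\'erentielle Cat\'egoriques} 55 (2014), 244--266. arXiv:1408.4953.

\bibitem[Lob23]{Lob23}
G.~Lobbia.
Distributive laws for relative monads.
\emph{Applied Categorical Structures} 31 (2023). arXiv:2007.12982.

\bibitem[Mar66]{Mar66}
J.-M. Maranda.
On fundamental constructions and adjoint functors.
\emph{Canadian Mathematical Bulletin} 9 (1966), 581--591.

\bibitem[Str72]{Str72}
R.~Street.
The formal theory of monads.
\emph{Journal of Pure and Applied Algebra} 2 (1972), 149--168.

\bibitem[Woo82]{Woo82}
R.~J. Wood.
Abstract pro arrows I.
\emph{Cahiers de Topologie et G\'eom\'etrie Diff\'erentielle} 23 (1982), 279--290.

\end{thebibliography}

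\end{document}
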